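\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{A direct construction of the principal eigenfunction for fully nonlinear operators in non smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Birindelli and Demengel \cite[Theorem 4.1]{BD2}: fully nonlinear elliptic operators with the homogeneity of the $p$-Laplacian have a H\"older continuous principal eigenfunction in every bounded domain with the uniform exterior cone property.

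Let us first recall the setting. Berestycki, Nirenberg and Varadhan \cite{BNV} studied the principal eigenvalue of a linear operator in a general domain by means of positive supersolutions. For the operator
\[
G[u]=F(x,\nabla u,D^2u)+h(x)\cdot\nabla u\,|\nabla u|^\alpha ,
\]
which is homogeneous of degree $1+\alpha$, their definition becomes
\[
\bar\lambda(\Omega)=\sup\{\mu:\ \exists\, v\in C(\Omega),\ v>0,\ G[v]+(V+\mu)v^{1+\alpha}\le0\ \text{ in }\Omega\}.
\]
The theorem asserts that there is a H\"older continuous $\phi>0$ with
\[
G[\phi]+(V+\bar\lambda(\Omega))\phi^{1+\alpha}=0\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\partial\Omega .
\]

The proof in \cite{BD2} has two layers. The first is the existence theorem for smooth domains \cite{BD1}, which rests on a comparison principle, the Hopf lemma, the maximum principle below $\bar\lambda$ and an iteration of Dirichlet problems. The second builds Miller's barriers $r^\gamma\varphi(\theta)$ on cones \cite{Mi}, makes them global, solves $G[u_o]=-1$, and uses $u_o$ to control the eigenfunctions of a smooth exhaustion. Other tools are now available, such as Armstrong's fixed point argument for $\alpha=0$ \cite{A} and the Alexandrov--Bakelman--Pucci and Harnack inequalities \cite{DFQ,Im}.

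We need neither layer, and none of these tools. We take the supremum $u$ of all the \emph{continuous, compactly supported} nonnegative subsolutions of
\begin{equation}\label{log}
G[w]+(V-\eps\log w)\,w^{1+\alpha}=0 .
\end{equation}
The logarithm bounds these subsolutions, and when $u$ is normalized it produces the approximate eigenvalue $-\eps\log\sup u$. Compact support makes the ratio of $w$ to a power of the distance to the boundary attain its maximum, and one radial test function bounds that maximum. Continuity makes $u$ itself a supersolution lying above every $w$, so the Ishii--Lions estimate applies to the pair $(w,u)$ and shows that $u$ is H\"older continuous. It then remains to pass to the limit. The only result on viscosity solutions that we quote is the theorem on sums \cite{CIL}. In particular the smooth case is proved along the way.

The separate devices have a history; what we contribute is their combination. In the unknown $-\log w$, equation \eqref{log} is the vanishing discount approximation of Lasry and Lions \cite{LL}. That method was applied to singular and degenerate operators in $C^2$ domains by Birindelli, Demengel and Leoni \cite{BDL}, who also use the technique of \cite{IL} for a pair formed by a sub- and a supersolution. Perron's method for viscosity solutions is due to Ishii \cite{I}. Mou \cite{Mo} runs it over continuous subsolutions without a comparison principle, and recovers continuity from a weak Harnack inequality. That an exterior ball at every scale gives H\"older decay at the boundary is known for uniformly elliptic equations, see \cite{LZLH}, where it is proved by iteration. Finally, Lemma \ref{flat} and the two maximum principles of Section 3 are variants of arguments in \cite{BD1}.

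Section 2 contains the hypotheses and Section 3 the estimates. The eigenfunction is constructed in Section 4.

\section{Assumptions and viscosity solutions}

Let $\Omega\subset\R^N$ be a bounded domain and $S$ the space of symmetric matrices, with the operator norm. The standing conventions are those of \cite{BD1}: $\alpha>-1$, $F$ is continuous on $\Omega\times(\R^N\setminus\{0\})\times S$, and $h$, $V$ are bounded and continuous. The hypotheses of \cite{BD2} are the following, for $x,y\in\Omega$, $p\ne0$ and $X,Y\in S$. Here $0<a\le A$, and $\omega,\tilde\omega$ are continuous functions vanishing at $0$.

\begin{itemize}
\item[(H1)] $F(x,tp,\mu X)=|t|^\alpha\mu F(x,p,X)$ for $t\neq0$ and $\mu\ge0$.
\item[(H2)] $a|p|^\alpha\tr Y\le F(x,p,X+Y)-F(x,p,X)\le A|p|^\alpha\tr Y$ for $Y\ge0$.
\item[(H3)] $|F(x,p,X)-F(y,p,X)|\le\tilde\omega(|x-y|)|p|^\alpha|X|$.
\item[(H4)] $F(x,\zeta(x-y),X)-F(y,\zeta(x-y),Y)\le\omega(\zeta|x-y|^2)$ whenever $x\ne y$, $\zeta>0$ and
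\[
-\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le4\zeta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
\item[(H5)] If $\alpha\le0$, then $h$ is H\"older continuous with exponent $1+\alpha$. If $\alpha>0$, then $(h(x)-h(y))\cdot(x-y)\le0$.
\end{itemize}

We write $G(x,p,X)=F(x,p,X)+h(x)\cdot p\,|p|^\alpha$ and set $G(x,0,0)=0$. By (H1) and (H2),
\begin{equation}\label{pucci}
a\tr X^+-A\tr X^-\le |p|^{-\alpha}F(x,p,X)\le A\tr X^+-a\tr X^- .
\end{equation}
Solutions are understood as in \cite{BD1,BD2}. Let $D\subset\Omega$ be open and $f$ continuous.

\begin{defi}\label{visc}
A function $v\in C(D)$ is a supersolution of $G[v]=f(x,v)$ if $0\le f(x,v)$ on every open ball where $v$ is constant, and if
\begin{equation}\label{test}
G[\varphi](x_0)\le f(x_0,v(x_0))
\end{equation}
whenever $\varphi$ is $C^2$, $v-\varphi$ has a local minimum at $x_0\in D$ and $\nabla\varphi(x_0)\ne0$. For subsolutions one uses maxima and reverses the inequalities.
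\end{defi}

The two conditions can be merged by using flat test functions, in the spirit of \cite{IS}. Fix $q>\max\{2,\frac{\alpha+2}{\alpha+1}\}$. Call a $C^2$ function $\varphi$ \emph{admissible at $x_0$} if $\nabla\varphi(x_0)\ne0$, or if $\varphi=c+k|x-x_0|^q$ with $c,k\in\R$. In the second case \eqref{pucci} gives
\begin{equation}\label{small}
|G[\varphi](x)|\le C|k|^{1+\alpha}|x-x_0|^{q(1+\alpha)-\alpha-2},
\end{equation}
and the exponent is positive. So in both cases $\varphi$ is admissible at all points near $x_0$, and $G[\varphi]$ is continuous there. Adding $\pm|x-x_0|^q$ preserves admissibility and the value $G[\varphi](x_0)$, so extrema may always be assumed strict.

\begin{lemm}\label{flat}
A function $v\in C(D)$ is a supersolution if and only if \eqref{test} holds whenever $\varphi$ is admissible at $x_0$ and $v-\varphi$ has a local minimum at $x_0$. The symmetric statement holds for subsolutions.
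\end{lemm}

\begin{proof}
The condition is sufficient because constants are admissible. Conversely, let $v$ be a supersolution and let $v+k|x-x_0|^q$ have a strict minimum at $x_0$ on a closed ball around $x_0$. We may assume $k>0$, and we must show $0\le f(x_0,v(x_0))$. Let $x_y$ minimize $v+k|x-y|^q$ on that ball, so that $x_y\to x_0$ as $y\to x_0$. If $x_y\ne y$ along a sequence $y\to x_0$, we apply \eqref{test} at $x_y$ and pass to the limit using \eqref{small}. Otherwise $v(y)-v(x)\le k|x-y|^q$ for all $x,y$ near $x_0$. Then $v$ is constant near $x_0$, and the definition applies.
\end{proof}

For a lower semicontinuous $v$ we take the condition in the lemma as the definition of supersolution. The lemma shows that the maximum of two subsolutions is a subsolution. It also gives \emph{stability}: sub- and supersolutions are preserved when $v_n\to v$ and $f_n\to f$ locally uniformly. Indeed, a strict extremum point of $v-\varphi$ is a limit of extremum points of $v_n-\varphi$, and $G[\varphi]$ is continuous.

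We next put the theorem on sums in the form that we need.

\begin{lemm}\label{sums}
Let $G[w]\ge f_1(x,w)$ and $G[v]\le f_2(x,v)$ in $D$, with $w$ continuous and $v$ lower semicontinuous. Let $k,\beta>0$, and suppose that $w(x)-v(y)-k|x-y|^\beta$ has a local maximum at $(x,y)\in D^2$, with $s=|x-y|>0$. Put $\zeta=k\beta s^{\beta-2}$, $p=\zeta(x-y)$ and $c_\beta=4+\beta^2$. Then there are $X,Y\in S$ with
\[
G(x,p,X)\ge f_1(x,w(x)),\qquad G(y,p,Y)\le f_2(y,v(y)),
\]
\begin{equation}\label{mat}
-c_\beta\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le c_\beta\zeta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
Moreover $X\le Y$, $|Y|\le c_\beta\zeta$ and $\tr(Y-X)\ge4\beta(1-\beta)\zeta$.
\end{lemm}

\begin{proof}
The theorem on sums \cite[Theorem 3.2]{CIL} says the following. If $w(x)-v(y)-\Phi(x,y)$ has a local maximum at a point near which $\Phi$ is $C^2$, and $H=D^2\Phi$ at that point, then for each $\tau>0$ there are $(\nabla_x\Phi,X)\in\bar J^{2,+}w(x)$ and $(-\nabla_y\Phi,Y)\in\bar J^{2,-}v(y)$ with
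\[
-(\tau^{-1}+|H|)I\le\operatorname{diag}(X,-Y)\le H+\tau H^2 .
\]
We take $\Phi=k|x-y|^\beta$ and $\tau=1/(2\zeta)$. The inequalities for $G$ hold because $G$ is continuous where $p\ne0$. With $\xi=(x-y)/s$ and $P=\zeta(I+(\beta-2)\xi\otimes\xi)$,
\[
H=\begin{pmatrix}P&-P\\-P&P\end{pmatrix},\qquad H+\tau H^2=\begin{pmatrix}Q&-Q\\-Q&Q\end{pmatrix},\qquad Q=P+P^2/\zeta .
\]
The matrix $Q$ has eigenvalue $\beta(\beta-1)\zeta$ on $\xi$ and $2\zeta$ on $\xi^\perp$. This gives \eqref{mat}, hence $X\le Y$ and $|Y|\le c_\beta\zeta$. Evaluating on $(\xi,-\xi)$ we get $\tr(Y-X)\ge(Y-X)\xi\cdot\xi\ge4\beta(1-\beta)\zeta$.
\end{proof}

\section{Estimates in non smooth domains}

From now on $\Omega$ satisfies the uniform exterior cone condition: each boundary point is the vertex of an open circular cone, of fixed opening and height, which does not meet $\Omega$. For an open set $D$ we put $d_D(x)=\operatorname{dist}(x,\R^N\setminus D)$, and we let $\Omega_\delta=\{d_\Omega>\delta\}$.

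Inscribing balls in the cones, we find $\kappa\in(0,1)$, depending only on the opening, and $r_0\in(0,1]$ such that $D=\Omega$ has the following property.
\begin{itemize}
\item[(B)] For all $z\in\partial D$ and $0<r\le r_0$ there is a ball $\bar B(y,\kappa r)$ disjoint from $D$ with $|y-z|\le r$.
\end{itemize}
Every $\Omega_\delta$ satisfies (B) with the same constants. Indeed, given $z\in\partial\Omega_\delta$, take $z'\in\partial\Omega$ with $|z-z'|=\delta$ and translate the ball associated with $z'$ by $z-z'$. On the translated ball $d_\Omega\le\delta$. We decrease $r_0$ so that $3r_0|h|_\infty\le1$.

\subsection{A radial barrier}

Let $\rho=|x-y|$ and $\sigma\ge\sigma_0:=(A(N-1)+2)/a$. For $t>0$, the Hessian of $\psi=c\pm t\rho^{-\sigma}$ has the radial eigenvalue $\pm(\sigma+1)|\nabla\psi|/\rho$, and its other eigenvalues equal $\mp|\nabla\psi|/\rho$. So \eqref{pucci} gives, in $\Omega$,
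\begin{equation}\label{radial}
\pm G[\psi]\ge|\nabla\psi|^{1+\alpha}/\rho\qquad\text{for }0<\rho\le3r_0 .
\end{equation}
Put $g(s)=\kappa^{-\sigma_0}-s^{-\sigma_0}$, and fix $\gamma\in(0,1)$ so small that
\begin{equation}\label{gamma}
3^\gamma g(2)<g(3).
\end{equation}
This choice depends only on $N$, $a$, $A$ and the opening of the cones. The next proposition is the only estimate that uses the shape of the boundary.

\begin{prop}\label{bdry}
Let $D\subset\Omega$ satisfy {\rm(B)} and let $K>0$. Let $w:\R^N\to[0,1]$ be continuous, with compact support in $D$, and suppose $G[w]\ge-K$ in $D$. Then $w\le C_0\,d_D^\gamma$, with $C_0$ independent of $w$ and $D$.
\end{prop}

\begin{proof}
Assume $w\not\equiv0$. Let $M$ be the maximum of $w/d_D^\gamma$ in $D$, attained at $x_0$, and let $r=d_D(x_0)$. If $r>r_0$, then $M\le r_0^{-\gamma}$. Otherwise (B) gives a ball $\bar B(y,\kappa r)$ disjoint from $D$ with $|x_0-y|\le2r$. On the annulus $\kappa r\le\rho\le3r$ consider
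\[
\psi=Mr^\gamma\,g(\rho/r)/g(2).
\]
On the inner sphere $w=\psi=0$. On the outer sphere $w\le M(3r)^\gamma<\psi$, by \eqref{gamma}. At the interior point $x_0$ we have $w=Mr^\gamma\ge\psi$. So $w-\psi$ attains a nonnegative maximum at an interior point. There $w\ge\psi>0$, so this point lies in $D$, and \eqref{radial} yields
\[
K\ge-G[\psi]\ge\frac{|\nabla\psi|^{1+\alpha}}{\rho}\ge\frac13\Big(\frac{Mg'(3)}{g(2)}\Big)^{1+\alpha},
\]
since $r\le1$. This bounds $M$.
\end{proof}

\subsection{The global H\"older estimate}

The following is the argument of Ishii and Lions \cite{IL}. It is essential for us that $v$ is not assumed to be continuous.

\begin{prop}\label{holder}
Let $D$, $K$, $w$ be as in Proposition \ref{bdry}. Let $v:\R^N\to\R$ be lower semicontinuous, with $v\ge w$ in $\R^N$ and $G[v]\le K$ in $D$. Then
\[
w(x)-v(y)\le L|x-y|^\gamma\qquad\text{for all }x,y\in\R^N,
\]
with $L$ independent of $w$, $v$ and $D$.
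\end{prop}

\begin{proof}
Suppose that the inequality fails for some $L\ge\max\{1,C_0\}$. Then $w(x)-v(y)-L|x-y|^\gamma$ attains a positive maximum at some $(x,y)$, and $s=|x-y|>0$ because $w\le v$. Since
\[
Ls^\gamma<w(x)\le\min\{1,C_0d_D(x)^\gamma\},
\]
we have $s<L^{-1/\gamma}$ and $s<d_D(x)$. In particular $x,y\in D$. Lemma \ref{sums} with $\beta=\gamma$, together with (H2) and (H3), gives
\[
-2K\le G(x,p,X)-G(y,p,Y)\le\zeta|p|^\alpha\big(-4a\gamma(1-\gamma)+c_\gamma\tilde\omega(s)+2|h|_\infty s\big).
\]
For large $L$ the bracket is at most $-2a\gamma(1-\gamma)$, while $\zeta|p|^\alpha=|p|^{1+\alpha}/s\ge(L\gamma)^{1+\alpha}$. This is impossible once $L$ exceeds a constant independent of $w$, $v$ and $D$.
\end{proof}

\subsection{Maximum principles}

The first of the next two results will identify the eigenvalue, and the second will give positivity.

\begin{prop}\label{touch}
Let $D$ be open with $\bar D\subset\Omega$. Let $w\in C(\bar D)$ be nonnegative, not identically zero, and zero on $\partial D$. If $G[w]+(V+\lambda)w^{1+\alpha}\ge0$ in $D$, then $\bar\lambda(\Omega)\le\lambda$.
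\end{prop}

\begin{proof}
Let $v$ and $\mu$ be as in the definition of $\bar\lambda(\Omega)$. Multiply $v$ by a constant so that $\max_{\bar D}(w-v)=0$. Let $(x_k,y_k)$ maximize $w(x)-v(y)-k|x-y|^q$ on $\bar D^2$. Then
\[
\theta_k:=k|x_k-y_k|^q\le w(x_k)-v(y_k)\le v(x_k)-v(y_k).
\]
Hence $x_k-y_k\to0$, and then $\theta_k\to0$. Along a subsequence both points tend to some $\bar x$ with $w(\bar x)=v(\bar x)>0$, so $\bar x\in D$. For large $k$ consider
\[
E_k=(V(y_k)+\mu)v(y_k)^{1+\alpha}-(V(x_k)+\lambda)w(x_k)^{1+\alpha}.
\]
If $x_k=y_k$, the admissible test functions $\pm k|x-x_k|^q$ give $E_k\le0$. If $x_k\ne y_k$, we use Lemma \ref{sums} with $\beta=q$, for which $\zeta s^2=q\theta_k$. Applying (H4) to $X/c_q$ and $Y/c_q$, and using (H1) and (H5), we get
\[
E_k\le G(x_k,p,X)-G(y_k,p,Y)\le c_q\,\omega(q\theta_k)+C(q\theta_k)^{1+\alpha}.
\]
In the limit $(\mu-\lambda)v(\bar x)^{1+\alpha}\le0$, that is, $\mu\le\lambda$.
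\end{proof}

\begin{prop}\label{strong}
Let $v\in C(\Omega)$ be nonnegative and not identically zero. If $G[v]\le Kv^{1+\alpha}$ in $\Omega$ for some $K>0$, then $v>0$ in $\Omega$.
\end{prop}

\begin{proof}
Otherwise, since $\Omega$ is connected, there is a ball $\bar B(y,2r)\subset\Omega$ with $r\le r_0$ such that $v>0$ in $B(y,r)$ and $v$ vanishes at a point of $\partial B(y,r)$. Given $\sigma\ge\sigma_0$, let $\psi=t(\rho^{-\sigma}-r^{-\sigma})$, with $t>0$ so small that $\psi<v$ on $\{\rho=r/2\}$. On the annulus $r/2\le\rho\le2r$ the function $v-\psi$ attains a nonpositive minimum at an interior point. There $v\le\psi\le\rho|\nabla\psi|/\sigma$, and \eqref{radial} gives
\[
|\nabla\psi|^{1+\alpha}/\rho\le G[\psi]\le K\big(\rho|\nabla\psi|/\sigma\big)^{1+\alpha}.
\]
Thus $\sigma^{1+\alpha}\le2^{2+\alpha}K$, which is false for large $\sigma$.
\end{proof}

\section{Construction of the eigenfunction}

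\begin{theo}\label{main}
Assume {\rm(H1)--(H5)}, with $V$ bounded and continuous, and let $\Omega$ be a bounded domain with the uniform exterior cone property. Then $\bar\lambda(\Omega)$ is finite, and there is $\phi\in C^{0,\gamma}(\bar\Omega)$, positive in $\Omega$, such that
\[
\begin{cases}
F(x,\nabla\phi,D^2\phi)+h(x)\cdot\nabla\phi\,|\nabla\phi|^\alpha+(V(x)+\bar\lambda(\Omega))\phi^{1+\alpha}=0&\text{in }\Omega,\\
\phi=0&\text{on }\partial\Omega.
\end{cases}
\]
\end{theo}

We first need one nontrivial subsolution. Fix a ball $\bar B(z,R)\subset\Omega$, and consider the $C^1$ function
\[
b=\big((1-\rho^q/R^q)^+\big)^2,\qquad\rho=|x-z|.
\]
Its gradient is nonzero exactly where $0<\rho<R$, and it is locally constant only where it vanishes. As in \eqref{small}, $G[b]\to0$ when $\rho\to0$. When $\rho\uparrow R$ the radial derivatives satisfy $b'\to0$ and $b''\to2q^2/R^2$, so $G[b]>0$ for $\rho$ close to $R$, by \eqref{pucci}. Therefore $G[b]/b^{1+\alpha}$ is bounded below on $\{0<\rho<R\}$, and we can fix $\Lambda>|V|_\infty$ such that
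\begin{equation}\label{bump}
G[b]+(V+\Lambda)b^{1+\alpha}\ge0\qquad\text{in }\Omega
\end{equation}
in the sense of Definition \ref{visc}.

Let $L$ be given by Proposition \ref{holder} for $K=2\Lambda+1/(1+\alpha)$. Let $\mathcal K$ be the set of functions $\phi:\R^N\to[0,1]$ such that
\[
\phi=0\text{ outside }\Omega,\qquad\max\phi=1,\qquad|\phi(x)-\phi(y)|\le L|x-y|^\gamma .
\]
By the Arzel\`a--Ascoli theorem, $\mathcal K$ is compact for uniform convergence.

\begin{prop}\label{perron}
Let $D\subset\Omega$ be an open set which satisfies {\rm(B)} and contains $\bar B(z,R)$, and let $0<\eps\le1$. There is $(\lambda,\phi)\in[-\Lambda,\Lambda]\times\mathcal K$ such that $\phi=0$ outside $D$ and
\begin{equation}\label{approx}
G[\phi]+(V+\lambda-\eps\log\phi)\,\phi^{1+\alpha}=0\qquad\text{in }D .
\end{equation}
Here $t^{1+\alpha}\log t$ is understood to be $0$ at $t=0$.
\end{prop}

\begin{proof}
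Write \eqref{log} as $G[w]=f(x,w)$, where $f(x,t)=(\eps\log t-V(x))t^{1+\alpha}$ for $t>0$ and $f(x,t)=0$ for $t\le0$. Let $\mathcal P$ be the set of continuous functions $w\ge0$ on $\R^N$ which have compact support in $D$ and are subsolutions in $D$. This set is closed under finite maxima. Put
\[
u=\sup_{w\in\mathcal P}w,\qquad m=\sup u,\qquad\lambda=-\eps\log m,\qquad\phi=u/m .
\]

\emph{Step 1: $0<m<\infty$ and $|\lambda|\le\Lambda$.} By \eqref{bump}, $e^{-\Lambda/\eps}b\in\mathcal P$, so $m\ge e^{-\Lambda/\eps}$. At a positive maximum of $w\in\mathcal P$, testing with a constant gives $\eps\log w\le V$. So $m\le e^{\Lambda/\eps}$.

\emph{Step 2: $u$ is a supersolution.} As a supremum of continuous functions, $u$ is lower semicontinuous. Suppose that $\varphi$ is admissible at $x_0\in D$, that $u-\varphi$ has a strict local minimum equal to $0$ at $x_0$, and that $G[\varphi](x_0)>f(x_0,u(x_0))$. Choose a small closed ball $B\subset D$ centered at $x_0$, and then a small $\eta>0$, so that
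\[
G[\varphi]>f(x,\varphi+\eta)\ \text{ in }B,\qquad u>\varphi+\eta\ \text{ on }\partial B .
\]
By ellipticity $\varphi+\eta$ is a subsolution inside $B$. The open sets $\{w>\varphi+\eta\}$, $w\in\mathcal P$, cover $\partial B$. Taking a finite maximum, we find one $w\in\mathcal P$ with $w>\varphi+\eta$ on $\partial B$. The function equal to $\max\{w,\varphi+\eta\}$ in $B$ and to $w$ elsewhere belongs to $\mathcal P$ and exceeds $u$ at $x_0$, a contradiction.

\emph{Step 3: $\phi\in\mathcal K$.} Let $w\in\mathcal P$. By homogeneity, $w/m$ is a subsolution and $\phi$ is a supersolution of \eqref{approx}, and $0\le w/m\le\phi\le1$. For values in $[0,1]$ the zero order term of \eqref{approx} is at most $K$ in absolute value. Proposition \ref{holder} gives
\[
w(x)/m-\phi(y)\le L|x-y|^\gamma .
\]
Taking the supremum over $w$, we obtain $\phi(x)-\phi(y)\le L|x-y|^\gamma$ for all $x,y$.

\emph{Step 4: $u$ is a subsolution.} We now know that $u$ is continuous. For $\eta>0$ the sets $\{w>u-\eta\}$, $w\in\mathcal P$, are therefore open, and they cover $\bar D$. Taking finite maxima again, we see that $u$ is a uniform limit of elements of $\mathcal P$. By stability $u$ is a subsolution, and so $\phi$ solves \eqref{approx}.
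\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For small $\delta>0$, apply Proposition \ref{perron} with $D=\Omega_\delta$ and let $\eps\to0$. Compactness and stability give $(\lambda_\delta,\phi_\delta)\in[-\Lambda,\Lambda]\times\mathcal K$ with
\[
G[\phi_\delta]+(V+\lambda_\delta)\phi_\delta^{1+\alpha}=0\ \text{ in }\Omega_\delta,\qquad\phi_\delta=0\ \text{ outside }\Omega_\delta .
\]
By Proposition \ref{touch}, $\lambda_\delta\ge\bar\lambda(\Omega)$.

Now let $\delta\to0$. In the same way we obtain $(\lambda,\phi)\in[-\Lambda,\Lambda]\times\mathcal K$ with $\lambda\ge\bar\lambda(\Omega)$ and
\[
G[\phi]+(V+\lambda)\phi^{1+\alpha}=0\quad\text{in }\Omega .
\]
Since $\phi\in\mathcal K$, it is $\gamma$-H\"older continuous, vanishes on $\partial\Omega$, and is not identically zero. By Proposition \ref{strong} it is positive in $\Omega$. The definition of $\bar\lambda(\Omega)$ then gives $\lambda\le\bar\lambda(\Omega)$, and so $\lambda=\bar\lambda(\Omega)$.
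\end{proof}

\begin{rema}
The supremum defining $\bar\lambda(\Omega)$ is attained by $\phi\in C(\bar\Omega)$. It is therefore unchanged if supersolutions are required to be continuous up to the boundary, as in \cite{BD2}.
\end{rema}

\begin{rema}
The cones served only to obtain (B), which is the exterior corkscrew condition. Theorem \ref{main} thus holds in every bounded domain satisfying (B).
\end{rema}

\end{document}
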